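# Canted Phases of the Anderson-Hasegawa-Holstein Model – Effects of Finite Hund's Coupling and Zero-Point Motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two-site double-exchange model with superexchange and a Holstein phonon. The core spin $S$ is arbitrary, the Hund's coupling $J_H$ may be finite, and both the spins and the phonon are quantum mechanical. We prove that the total spin of the ground state is monotonic in the superexchange, the hopping $t$ and the electron-phonon coupling $g$. We then derive an asymptotically sharp criterion for the occurrence of each canted phase. At strong coupling, with $t$ and the phonon frequency $\omega$ fixed, all canted phases occur below the threshold $J_H\simeq 8(8S+1)g^4\omega/[S^2(2S+1)]$ and none occurs above it. Their reported disappearance at strong coupling is therefore permanent only for $J_H=\infty$. For large finite $J_H$ they disappear and then return.

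PACS No. 71.38.-k, 75.30.Et, 75.47.Lx

## I. Introduction

In doped manganites, Hund's rule ties a mobile $e_g$ electron to the $t_{2g}$ core spin of the ion it occupies. The electron therefore hops most easily between ions with parallel core spins. This is Zener's double exchange [1], which Anderson and Hasegawa [2] solved for a pair of ions. Superexchange opposes the resulting ferromagnetism, and so does the lattice, which can trap the electron as a polaron [3]. Canted states [4] arise as a compromise between ferromagnetic (FM) and antiferromagnetic (AFM) alignment.

Mitra, Sreeram and Dattagupta [5] treated these effects together on two sites with quantum core spins. They took the limit $J_H\to\infty$, identified a quantum correction $\Delta E_J$ to the superexchange, and added a Holstein phonon. Sixth-order perturbation theory for $S=3/2$ gave two canted phases, CA1 and CA2, which they found to vanish at strong electron-phonon coupling.

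The most complete treatment known to us is that of Capone and Ciuchi [6], extended to finite temperature in [7]. They solved the cases $S=1/2$ and $S=\infty$ analytically for large $J_H$, and diagonalized the case $S=3/2$ numerically at one finite $J_H/t$. For mixed-valence molecules it is known that trapping gives double exchange a Heisenberg form [8], and that states violating Hund's rule stabilize low and intermediate spins [9]. These works do not give a criterion for the occurrence of a given canted multiplet when $J_H$ is finite and the phonon is quantized.

We obtain such a criterion for the one-electron Hamiltonian

$$
H=-t\sum_s(c_{1s}^\dagger c_{2s}+{\rm h.c.})-J_H\sum_{i=1}^2\vec S_i\cdot\vec\sigma_i+J\,\vec S_1\cdot\vec S_2+g\omega(\hat n_1-\hat n_2)(d+d^\dagger)+\omega d^\dagger d. \tag{1}
$$

Here $\vec S_i$ is a core spin of size $S$, $\vec\sigma_i$ is the electron spin of size $1/2$, and $d$ is the out-of-phase phonon. We take $t,\omega,J_H>0$ and $J,g\ge0$. Our $g$ is the $g_-$ of [5].

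For a trapped electron, all total-spin multiplets cross at nearly the same $J$. Three small energies then decide whether the canted ones become ground states. Tunnelling and virtual violations of Hund's rule favour them, while the zero-point energy of the phonon opposes them. We determine all three with controlled errors. For a deeply trapped electron the last two balance at

$$
J_H^*=\frac{8(8S+1)}{S^2(2S+1)}\,g^4\omega . \tag{2}
$$

In Sec. II we reduce (1) exactly to two Ising spins and an oscillator. In Sec. III we estimate the ground-state energy in each spin sector. In Sec. IV we prove the monotonicity of the phase boundaries and the criterion for the canted phases. Section V contains our conclusions.

## II. Exact Reduction at Finite Hund's Coupling

The total spin $S_0$ is conserved. Put $M=2S+1$ and label the sectors by $n=S_0+\frac12=1,\dots,M$. The level $n=M$ is FM, $n=1$ is AFM, and the others are canted. For $S=3/2$, CA1 is $n=3$ and CA2 is $n=2$. Define

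$$
u_n=\frac{n^2}{M^2},\qquad U=2R=\frac{J_HM}{2},\qquad j=\frac{JM}{2},\qquad \Delta=4g^2\omega,\qquad q=-g\omega(d+d^\dagger). \tag{3}
$$

We use two sets of Pauli matrices $X_i,Z_i$. Let $Z_1=\hat n_1-\hat n_2$, so that the hopping term is $-tX_1$. In sector $n$ the total core spin is $n-1$ or $n$, and we assign these the values $X_2=+1$ and $-1$. Then

$$
\vec S_1\cdot\vec S_2=\tfrac12(n^2-nX_2)-S(S+1),\qquad 2\vec\sigma\cdot(\vec S_1+\vec S_2)=nX_2-1 .
$$

The operator $2\vec\sigma\cdot(\vec S_1-\vec S_2)$ is odd under exchange of the core spins, so it anticommutes with $X_2$. Since $(4\vec\sigma\cdot\vec S_1+1)^2=M^2$, it equals $\sqrt{M^2-n^2}\,Z_2$ for a suitable choice of phase.

Up to a constant independent of $n$, the lowest energy in sector $n$ is thus $E_n=E(u_n)$, where $E(u)=jMu+\mathcal E(u)$ and $\mathcal E(u)$ is the lowest eigenvalue of

$$
\mathcal H=\omega d^\dagger d-qZ_1-tX_1-hX_2-KZ_1Z_2,\qquad h=(R+j)\sqrt u,\quad K=R\sqrt{1-u}. \tag{4}
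$$

For $n=M$ only $X_2=+1$ is physical. The ground state of (4) has this value automatically, because $K=0$.

By the Perron-Frobenius theorem, the ground state of $\mathcal H$ is unique and positive in the basis of $Z_1$, $Z_2$ and the oscillator coordinate. It is therefore even under the reflection $X_1X_2\mathcal P$, where $\mathcal P=(-1)^{d^\dagger d}$.

Now set $\rho^2=h^2+K^2$, $\tau=th/\rho$, $\tau'=tK/\rho$ and $b=\tau'^2$. The operators

$$
\mu_z=\frac{hX_2+KZ_1Z_2}{\rho},\quad \mu_x=X_1X_2\,\frac{KX_2-hZ_1Z_2}{\rho},\quad \nu_x=X_1X_2,\quad \nu_z=Z_1\mu_z \tag{5}
$$

form two mutually commuting sets of Pauli matrices. In terms of them,

$$
\mathcal H=\omega d^\dagger d-\mu_z(\rho+\tau\nu_x+q\nu_z)-\tau'\mu_x . \tag{6}
$$

At fixed $q$ the four electronic eigenvalues are $\pm\Lambda_+$ and $\pm\Lambda_-$, where

$$
\Lambda_\pm=\sqrt{(p\pm\rho)^2+b},\qquad p=\sqrt{q^2+\tau^2}. \tag{7}
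$$

At $q=0$ we have $\Lambda_\pm^2=t^2+\rho^2\pm2t(R+j)\sqrt u$. Equation (8) of [5] has $\rho$ in place of $R+j$ in the last term. The two forms agree as $J_H\to\infty$, but only (7) gives the required values $\pm t\pm Jn/2$ at $J_H=0$.

For $J_H\to\infty$ we subtract the energy $-R$, and only $\mu_z=+1$ survives. Then $E(u)$ is $2Sju$ plus the ground-state energy of a two-site Holstein model with hopping $t\sqrt u$. This is the model of [5], since $2Sju_n=\frac J2n(n-1)+\Delta E_J$ with $\Delta E_J=Jn(M-n)/2M$.

Three facts about the levels will be needed.

(a) *At $J=0$, $E_M<\dots<E_1$.* Write $\sqrt u=\cos\alpha$ with $0<\alpha<\pi/2$. By positivity, the components of the ground state with $Z_1=\pm1$ have the form $f_\pm\,(\cos(\frac\pi4-\phi_\pm),\sin(\frac\pi4-\phi_\pm))$, with $f_\pm>0$ and $|\phi_\pm|<\pi/4$. The angles enter the energy density only through positive multiples of $f_\pm^2\phi_\pm'^2$ and through

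$$
-R\sum_\pm f_\pm^2\cos(2\phi_\pm\mp\alpha)-2tf_+f_-\cos(\phi_+-\phi_-).
$$

The three arguments lie in $(-\pi,\pi)$ and cannot all vanish. Multiplying $\alpha$ and $\phi_\pm$ by a common factor in $[0,1)$ therefore lowers the energy strictly.

(b) *Two levels $k<l$ cross exactly once, at some $J_{kl}\in(0,4t]$.* We have $\partial_JE_n=\frac12(n^2-n\langle X_2\rangle)$ with $0\le\langle X_2\rangle\le1$, so $\partial_J(E_l-E_k)\ge\frac12$. At $J=0$ the levels are ordered as in (a), and all lie within $t$ of $-R-\Delta/4$.

(c) *Canted phases are decided by curvature in $u$.* For $k<n<l$, let $D_{knl}$ be the second divided difference of $E(u)$ at $u_k,u_n,u_l$, evaluated at $J=J_{kl}$:

$$
D_{knl}=\frac{E_k-E_n}{(u_n-u_k)(u_l-u_n)}\bigg|_{J=J_{kl}} . \tag{8}
$$

Call level $n$ *present* if it is the only ground multiplet on some interval of $J$, and *absent* if it is a ground multiplet for no $J$.

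If one $D_{knl}$ is negative, then $n$ is absent. Indeed, by (b) it lies above $l$ for $J\le J_{kl}$ and above $k$ for $J\ge J_{kl}$. If all $D_{knl}$ are positive, then $n$ is present, as one sees by taking the $J$ at which $\min_{k<n}E_k=\min_{l>n}E_l$.

Terms of $E(u)$ that are affine in $u$ do not contribute to the divided difference. We denote them by "aff".

## III. Ground-State Energy with Phonons

We use units with $\Delta=1$ unless stated otherwise, so that

$$
\omega=\frac1{4g^2},\qquad \omega d^\dagger d=-\frac{\omega^2}4\partial_q^2+q^2-\frac\omega2 .
$$

In Secs. III B and III C we assume $J_H\ge\kappa\omega$ for a fixed $\kappa\in(0,1)$. Positive constants $c,C$ may depend on $S$ and $\kappa$.

### A. Adiabatic energy

Define

$$
V(q)=q^2-\Lambda_+(q),\qquad \mathcal E_{\rm ad}=\min_qV(q). \tag{9}
$$

Dropping the kinetic energy gives a lower bound, and a coherent trial state gives an upper bound:

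$$
\mathcal E_{\rm ad}-\omega/2\le\mathcal E\le\mathcal E_{\rm ad}. \tag{10}
$$

*For every finite $J_H$, the function $\mathcal E_{\rm ad}(u)$ is strictly convex.*

To prove this, note that $V$ is strictly convex in $q^2$. Its minimizer $q_0\ge0$ is unique, so $\mathcal E_{\rm ad}$ is continuously differentiable for $0<u<1$. The condition $q_0>0$ is an algebraic inequality in $u$. It therefore suffices to treat finitely many intervals, on each of which $q_0=0$ or $q_0>0$.

If $q_0=0$, then $\mathcal E_{\rm ad}=-\sqrt{t^2+\rho^2+2th}$. This is strictly convex because $\rho^2$ is affine in $u$ and $h$ is strictly concave.

If $q_0>0$, the constraint $p\ge\tau$ is inactive. We write $\Lambda_+=\max_{0\le v\le1}[(p+\rho)\sqrt{1-v}+\sqrt{bv}]$ and minimize over $p\ge0$, which gives

$$
\mathcal E_{\rm ad}=-t^2-\tfrac14+\min_{0\le v\le1}\Big[\big(\sqrt b-\tfrac12\sqrt v\big)^2-\sqrt{\rho^2(1-v)}\Big]. \tag{11}
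$$

The minimizer satisfies $0<v<\min(1,4b)$, and the minimum is unchanged if $\sqrt b-\frac12\sqrt v$ is replaced by its positive part. The first term is then jointly convex in $(b,v)$ and nondecreasing in $b$. The function

$$
b(u)=\frac{t^2R^2(1-u)}{R^2+(2Rj+j^2)u}
$$

is convex, and the second term in (11) is jointly convex in $(u,v)$. Hence the minimum is convex in $u$. For $j>0$ strictness follows from the strict convexity of $b$. For $j=0$ it follows from $-\sqrt{1-v}$ if the two minimizers being compared differ, and from $-\sqrt{bv}$ if they agree. This completes the proof.

We need expansions in two regimes. Put $r=U/(1+U)$.

- Regime I: $R\to\infty$, with $t$ and $j$ bounded and $2t\sqrt u\le1-\kappa$.
- Regime II: $t\le t_0$ for a small constant $t_0$, and $j=\lambda rt^2$ with $0\le\lambda\le1$.

In both, $q_0$ is bounded away from zero and $\zeta=j/R$ is small, with

$$
\rho=R\big[1+\zeta u+\tfrac12\zeta^2u(1-u)+O(\zeta^3)\big],\qquad b=t^2(1-u)\big[1-2\zeta u+O(\zeta^2)\big]. \tag{12}
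$$

In regime I, $\mathcal E_{\rm ad}=-\frac14-t^2-\rho+b-b/U+O(R^{-2})$. Therefore

$$
\mathcal E_{\rm ad}={\rm aff}+\frac{j^2+4t^2j}{U}\,u^2+O(R^{-2}). \tag{13}
$$

In regime II we expand (11) in $b$. With $\hat r=2\rho/(1+2\rho)$,

$$
\mathcal E_{\rm ad}=-\tfrac14-t^2-\rho+\hat rb+\hat r(1-\hat r)^3b^2+O\big(\hat r(1-\hat r)b^3\big).
$$

The remainder is uniform in $\rho$ by Cauchy's estimate. Indeed, the critical value of $p^2-\Lambda_++\rho+\frac14$ near $p=\frac12$ is analytic in a fixed disc of $b$. On that disc it is $-b+O(\rho)$ for small $\rho$ and $O(1/\rho)$ for large $\rho$.

Here $\zeta=2\lambda t^2(1-r)$ and $\hat r=r[1+\zeta u(1-r)+O(\zeta^2)]$. Substituting these and (12), we obtain

$$
\mathcal E_{\rm ad}=-R-\tfrac14-t^2\big[1-r+(1+\lambda)ru\big]+t^4r(1-r)\big[\beta u^2+{\rm aff}+O(t^2)\big], \tag{14}
$$

where the affine term is bounded and $\beta=\lambda^2+2\lambda(1+r)+(1-r)^2$.

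### B. Zero-point energy

Let $\omega\to0$ in either regime. The squared frequency of a well, in units of $\omega^2$, is

$$
\Omega^2=\tfrac12V''(q_0)=\Big(1-\frac{\tau^2}{p^2}\Big)\Big(1-\frac{b}{2\Lambda_+^3}\Big)\bigg|_{q=q_0}. \tag{15}
$$

It is bounded away from zero. It tends to $1-4t^2u$ as $R\to\infty$. As $R\to0$ in regime II it tends to $1-4t^2$, because $\Lambda_+\to\frac12$ and $p^2+b\to\frac14$.

We first reduce to a single well by the standard semiclassical method [10]. Let $\ell=\omega^{2/5}$, and let $\mathcal E_D\ge\mathcal E$ be the lowest eigenvalue of $\mathcal H$ on $|q-q_0|\le\ell$ with Dirichlet conditions. For the normalized ground state $\psi$ and any bounded real Lipschitz function $f(q)$,

$$
\langle f\psi,(\mathcal H-\mathcal E)f\psi\rangle=\tfrac14\omega^2\|f'\psi\|^2 . \tag{16}
$$

Put $x=\big||q|-q_0\big|$ and choose $f=\exp[c\ell\min\{(x-\ell/4)_+,\ell\}/\omega]$ with $c$ small. Equations (10) and (16) give

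$$
\int f^2|\psi|^2\Big[V(q)-V(q_0)-\frac\omega2-\frac{\omega^2f'^2}{4f^2}\Big]dq\le0 .
$$

For $x>\ell/4$ the bracket is at least a constant times $\ell^2$, and so exceeds $\omega$. For $x\le\ell/4$ it is at least $-\omega/2$, and $f=1$. Hence the probability that $x\ge\ell/2$ is at most $e^{-c\ell^2/\omega}$. By reflection symmetry each well carries half of the remaining weight. Applying (16) to a cutoff around $q_0$ now yields

$$
0\le\mathcal E_D-\mathcal E\le Ce^{-c\omega^{-1/5}}. \tag{17}
$$

Inside the well, rotate $\vec\nu$ so that $\tau\nu_x+q\nu_z$ becomes $p\nu_z$. Then rotate $\vec\mu$ to diagonalize the block $\nu_z=+1$. If $R\le1/8$, diagonalize the other block as well. These rotations have uniformly bounded $q$-derivatives. With $q=q_0+\sqrt\omega\,y$, the Dirichlet operator $\frac12+(\mathcal H-\mathcal E_{\rm ad})/\omega$ becomes

$$
\mathcal L=-\tfrac14(\partial_y+\sqrt\omega A)^2+\Omega^2y^2+\omega^{-1}(0\oplus B)+O(\omega^{1/5}),\qquad |y|\le\omega^{-1/10}. \tag{18}
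$$

Here $A$ is a bounded matrix, and the last term is the cubic remainder of $V$. The $3\times3$ matrix $B\ge0$ has eigenvalues $2\Lambda_+$ and $\Lambda_+\pm\Lambda_-$. The min-max principle gives

$$
Q:=\mathcal E_D-\mathcal E_{\rm ad}=\tfrac12\omega(\Omega-1)+o(\omega). \tag{19}
$$

This error is too large when $t\to0$, since the curvature we seek is of order $\omega t^4$. We improve it in regime II by continuing (6) to complex $|t|<t_0$ at fixed $\lambda,R,u$. The quantities $\rho,\tau,\tau',q_0,\Omega$ and the rotations are analytic, and $\Omega^2=1+O(|t|^2)$.

The Hermitian part of $B$ is at least $c\omega$. For $R\le1/8$ this holds because the only small entry of $B$ is

$$
\Lambda_+-\Lambda_-=\frac{4p\rho}{\Lambda_++\Lambda_-}=2R\,[1+O(|t|^2)].
$$

For $R>1/8$ it holds because $B={\rm diag}(2\Lambda_+,2p,2\rho)+O(|t|)$.

Let $L=-\frac14\partial_y^2+y^2$ with Dirichlet conditions, and let $\mathcal L_0=L+\omega^{-1}(0\oplus B)$. For $z$ on a small fixed circle about $\frac12$,

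$$
\|L^{1/2}(\mathcal L_0-z)^{-1}L^{1/2}\|\le C,\qquad \|L^{-1/2}(\mathcal L-\mathcal L_0)L^{-1/2}\|\le C(|t|^2+\omega^{1/5}).
$$

On the first component, the first bound holds because one eigenvalue of $L$ tends to $\frac12$ and the others are at least $\frac32$. On the other three it holds because ${\rm Re}(\mathcal L_0-z)\ge cL$.

For small $t_0$ the Neumann series for the resolvent converges. Thus $\mathcal L$ has exactly one eigenvalue inside the circle, and it is analytic in $t$ [11]. By (19) it is the lowest eigenvalue when $t$ is real. Hence $Q/\omega$ is analytic and uniformly bounded in $|t|<t_0$. It is even in $t$, as conjugation of (6) by $\mu_z\nu_z$ shows.

The constant Taylor coefficient of $\mathcal E_D$ is independent of $u$. The Hund's-rule ground states on the two sites have overlap $\sqrt u$, so second-order perturbation theory gives the $t^2$ coefficient

$$
-\lambda ru-u\,G(0)-(1-u)\,G(U). \tag{20}
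$$

Here $G(\varepsilon)$ is the resolvent of the site-2 oscillator, raised in energy by $\varepsilon$ and averaged in the site-1 ground state. It does not depend on $u$. The shift of $q_0$ does not contribute, because $\langle2q-Z_1\rangle=0$ at $t=0$. Comparison with (14) shows that the $t^0$ and $t^2$ coefficients of $Q$ are exactly affine in $u$.

Now take a sequence with $\omega\to0$ along which $r$ converges.

- If $r\to1$, then (19) and Vitali's theorem give $Q/\omega\to\frac12(\sqrt{1-4t^2u}-1)$ locally uniformly in the disc. The $t^4$ coefficient of this limit is $-u^2$.
- If $r\to0$, the same argument gives a limit independent of $u$.
- Otherwise $\omega=o(r(1-r))$, and the boundedness of $Q/\omega$ is enough.

In all three cases, combining with (14) gives, as $t,\omega\to0$,

$$
\mathcal E_D={\rm aff}+t^4r\big[(1-r)\beta-\omega\big]u^2+o\big(t^4[\omega+r(1-r)]\big). \tag{21}
$$

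Since $r\ge c\omega$, the affine term has slope $-rt^2[1+\lambda+o(1)]$.

### C. Tunnelling

In this paragraph and the next the units are arbitrary. On states that are even under reflection, $\mathcal H$ is equivalent to

$$
H_0-j\sqrt u\,X_2-tY,\qquad Y=X_2\mathcal P,\qquad H_0=\omega d^\dagger d-q-R(\sqrt u\,X_2+\sqrt{1-u}\,Z_2). \tag{22}
$$

The operator $H_0$ has gap $\min(\omega,U)\ge c\omega$, and its ground state has $\langle Y\rangle=\sqrt u\,e^{-2g^2}$. Hence $\mathcal E$ extends analytically to $|t|,|j|\le c\omega$, uniformly in $g\ge0$. With $\eta=te^{-2g^2}$,

$$
\mathcal E=-R-\frac\Delta4-ju-\eta\sqrt u-t^2a(u)+O\Big(\frac{|tj|+|j|^2}{\omega}+\frac{|t|^3}{\omega^2}\Big). \tag{23}
$$

The coefficient $a(u)=O(1/\omega)$ is affine for the same reason as (20).

For $g\ge1$ two further coefficients are exponentially small. That of $tj$ is $O(e^{-2g^2}/\omega)$, because $X_2$ leaves the phonon state unchanged. That of $t^3$ is $\langle Y\rangle\langle Y\mathcal G^2Y\rangle-\langle Y\mathcal GY\mathcal GY\rangle$, where $\mathcal G$ is the reduced resolvent of $H_0$. Measure $H_0$ from its ground energy and let $P_0$ be its ground projection. Then

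$$
\mathcal G=\int_0^{Cg^2/\omega}(e^{-sH_0}-P_0)\,ds+O(e^{-2g^2}/\omega).
$$

Every term containing $P_0$ has a factor $\langle Y\rangle$. In the remaining term the spin factor has modulus at most one, and the phonon factor is an overlap of coherent states:

$$
|\langle Ye^{-sH_0}Ye^{-s'H_0}Y\rangle|\le\exp\big[-2g^2-4g^2(1-e^{-\omega s})(1-e^{-\omega s'})\big]\le e^{-2g^2}. \tag{24}
$$

The $t^3$ coefficient is therefore $O(g^4e^{-2g^2}/\omega^2)$.

Return to $\Delta=1$ and regime II. We claim that as $t,\omega\to0$,

$$
\mathcal E-\mathcal E_D={\rm aff}-\eta\sqrt u+o(\eta+\omega t^4), \tag{25}
$$

where the affine term has slope $o(rt^2)$. For $t\ge\omega^3$ this follows from (17), since $\eta=o(\omega t^4)$ there.

For $t<\omega^3$, observe that $\mathcal E-\mathcal E_D$ is analytic and bounded in $|t|<c\omega$ and obeys (17) on the positive radius. By the two-constants theorem it is $O(e^{-c'\omega^{-1/5}})$ on the disc of half the size. Its Taylor terms of order four and higher thus sum to $o(\omega t^4)$. The constant term is independent of $u$, and the $t^2$ coefficient is affine and exponentially small. The odd terms come from $\mathcal E$ alone. The linear one is $-\eta\sqrt u$, and the cubic one is $O(\eta t^2\omega^{-4})=o(\eta)$. This proves (25).

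## IV. Phase Diagrams

### A. Direction of the phase boundaries

*For all values of the parameters, each $J_{kl}$ is nonincreasing in $g$ and nondecreasing in $t$. The total spin of the ground state is therefore nonincreasing in $J$ and $g$, and nondecreasing in $t$.*

We use the Ising representation familiar from the spin-boson model [12]. Apply the Trotter formula with time step $\delta$ to the partition function of (4), and trace out the oscillator. Up to factors depending on $t$ alone or on $h$ alone, and the free phonon factor, the result is the partition function of two coupled Ising chains.

The couplings along the chains are $\frac12\ln\coth\delta t$ and $\frac12\ln\coth\delta h$. The coupling between the chains is $\delta K$. The oscillator adds pair couplings on the first chain, equal to $g^2$ times integrals of its positive imaginary-time propagator. All couplings are ferromagnetic.

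The second Griffiths inequality [13] states that in such a system any two products of spins have nonnegative covariance. Hence the mixed second derivatives of the logarithm of the partition function in the variables $-t,-h,K,g^2$ are nonnegative. The corresponding finite-difference inequalities survive the limits of zero time step and zero temperature, so they hold for $-\mathcal E$.

Passing from level $l$ to level $k<l$ lowers $h$ and raises $K$. Thus $E_l-E_k$ is nondecreasing in $g$ and nonincreasing in $t$. Together with Sec. II(b), this proves the statement. It establishes the downward slope of the boundaries observed in [5,6].

### B. Criterion for the canted phases

Let $m$ be the number of levels with $2tn/M<\Delta$. These are the levels in which the electron is adiabatically trapped when $J_H=\infty$. For $n\le m$ put $w_n=\sqrt{1-(2tn/M\Delta)^2}$. Write $P(x,y,z)=(x+y)(y+z)(x+z)$, and for $k<n<l\le m$ define

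$$
\Gamma_{knl}=\frac{P(w_k,w_n,w_l)}{8}\left[\frac{J_H^*}{J_H}+\frac{M^3(1+4g^2)^4e^{-2g^2}}{P(k,n,l)}\Big(\frac\omega t\Big)^3\right]. \tag{26}
$$

**Criterion.** *Fix $S\ge1$ and $\kappa,\epsilon\in(0,1)$. There is a constant $C_0$ with the following property. Suppose that $g$ or $t/\omega$ lies outside $[1/C_0,C_0]$, that $\kappa\max(t,\omega)\le J_H\le\infty$, and that $|2tn/M-\Delta|\ge\kappa\Delta$ for $n=1,\dots,M$. Then every canted level with $n\ge m$ is present. A canted level with $n<m$ is present if $\Gamma_{n-1,n,m}\ge1+\epsilon$, and absent if $\Gamma_{n-1,n,m}\le1-\epsilon$.*

The last hypothesis only excludes the neighbourhood of the trapping threshold of each level.

Since $\Gamma_{knl}$ decreases with $k$ and with $l$, its least value at fixed $n$ is $\Gamma_{n-1,n,m}$. By Sec. II(c) it suffices to prove two statements for each triple, whose indices we now suppress:

- $D>0$ if $l>m$ or $\Gamma\ge1+\epsilon$;
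- $D<0$ if $l\le m$ and $\Gamma\le1-\epsilon$.

We shall find $|D|\ge c\eta$ in every case, with $c$ now depending also on $\epsilon$. The case $J_H=\infty$ then follows by continuity, so we take $J_H$ finite.

If no $C_0$ existed, there would be a sequence of counterexamples along which $|\ln g|+|\ln(t/\omega)|\to\infty$. Pass to a subsequence on which the triple and $m$ are fixed and every ratio used below has a finite or infinite limit. By Sec. II(b), $j\le2Mt$ at the crossing. There are four cases.

(i) *$t/\Delta\to\infty$.* Here $m=0$. The phonon changes $\mathcal E$ by at most $\Delta/4=o(t)$, so $\mathcal E=-\sqrt{t^2+\rho^2+2th}+o(t)$. If $R/t$ stays bounded, $\mathcal E/t$ tends to a strictly convex function of $u$. If $R/t\to\infty$, then $\mathcal E={\rm aff}-t\sqrt u+o(t)$. In both cases $D\ge ct$.

(ii) *$te^{g^2}/\omega\to0$.* Equation (23) places the crossing at $j=O(\eta+t^2/\omega)$. The remainder in (23) is then $o(\eta)$. The second divided difference of $-\sqrt u$ is $M^3/P(k,n,l)$, so $D\ge c\eta$. If $l\le m$, then $\Gamma\to\infty$, in agreement with the claim.

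If $g$ is bounded and (i) fails, then necessarily $t/\omega\to0$, and (ii) applies. We may therefore assume $g\to\infty$ and set $\Delta=1$, so that $\omega\to0$ and $t$ is bounded.

(iii) *$t$ has a positive limit.* If $R$ stays bounded, (10) and the strict convexity of $\mathcal E_{\rm ad}$ give $D\ge c$. Also $\Gamma\to\infty$ if $l\le m$. If $R\to\infty$, then (9) and (10) give

$$
E+R=(2Sj-t^2)u-\tfrac14+\big(t\sqrt u-\tfrac12\big)_+^2+o(1). \tag{27}
$$

The limit is convex. When $l>m$ it is strictly convex near $u_l$, so $D\ge c$.

When $l\le m$, all three levels are in regime I, and (27) places the crossing at $j=t^2/2S+o(1)$. The second divided difference of $\sqrt{1-4t^2u}$ is $-16t^4/P(w_k,w_n,w_l)$. Equations (13), (17) and (19) therefore give

$$
D=t^4\left[\frac{8S+1}{4S^2U}-\frac{8\omega}{P(w_k,w_n,w_l)}\right]+o\Big(\frac1U+\omega\Big). \tag{28}
$$

In these units $J_H^*/J_H=(8S+1)/(4S^2U\omega)$, and the second term in the bracket of (26) tends to zero. Thus

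$$
D=\frac{8\omega t^4}{P(w_k,w_n,w_l)}\,\big[\Gamma-1+o(\Gamma+1)\big],
$$

which has the required sign.

(iv) *$t\to0$ and $t\ge c\omega e^{-g^2}$.* This is the only remaining case. The lower bound on $t$ implies $\eta=o(rt^2)$. By (21) and (25), uniformly for $0\le\lambda\le1$,

$$
E_l-E_k=(u_l-u_k)\,rt^2\,[2S\lambda-1+o(1)].
$$

The unique crossing therefore lies in regime II, with $\lambda\to1/2S$. At the crossing,

$$
D=\frac{M^3\eta}{P(k,n,l)}+t^4r\big[(1-r)\beta-\omega\big]+o\big(\eta+t^4[\omega+r(1-r)]\big). \tag{29}
$$

If $\lim r<1$, then $\omega\le Cr(1-r)$ and the positive terms dominate, while $\Gamma\to\infty$. If $r\to1$, then $\beta\to(8S+1)/4S^2$, $Ur(1-r)\to1$, and every $w_n\to1$. Hence $D=\omega t^4[\Gamma-1+o(\Gamma+1)]$. This completes the proof of the criterion.

### C. Consequences

(a) *Finite Hund's coupling.* Fix $t$, $\omega$ and $J_H<\infty$, and let $g\to\infty$. Then $\Gamma\to\infty$, so all $2S+1$ phases occur.

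The widths of the canted phases follow from (29). Here $r\simeq U/\Delta\to0$ and $\beta\to M^2/4S^2$. By (14), (17), (20) and the bound on $Q$, the change of $\mathcal E$ with $j$ over $0\le\lambda\le1$ is $-ju+o(rt^2)$. Since $\mathcal E$ is concave in $j$, it follows that $\partial_jE\to2Su$ near the crossings. Level $n$ thus occupies an interval of $j$ of asymptotic length $D(u_{n+1}-u_{n-1})/2S$. In the original units, the position and width of this phase are

$$
J\simeq\frac{J_Ht^2}{2S\Delta^2},\qquad \delta J_n\simeq\frac{nJ_Ht^4}{2S^3\Delta^4}. \tag{30}
$$

The relative width is only $nt^2/S^2\Delta^2$, so these phases are easily missed in a numerical phase diagram.

(b) *Re-entrance.* At fixed $t/\omega$ and large $g$, we have $\Gamma=(1+o(1))J_H^*/J_H+o(1)$. For $J_H=\infty$ all canted levels are eventually absent. This proves the direct FM-AFM transition reported in [5], for every $S\ge1$.

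For large but finite $J_H$, the canted phases are present at small $g$ and absent over a range of larger $g$. They are present again once $J_H^*$ exceeds $(1+\epsilon)J_H$. For $S=3/2$ the threshold is $J_H^*=\frac{104}{9}g^4\omega$.

(c) *Slow phonons.* Let $\omega/t\to0$ at a fixed $t/\Delta$ away from the trapping thresholds. A canted level $n<m$ disappears when $J_H$ passes $J_H^*P(w_{n-1},w_n,w_m)/8$. This value decreases with $n$. The trapped canted phases therefore vanish one at a time as $J_H$ grows, beginning with the highest spin.

(d) *Fast phonons.* Let $J_H=\infty$ and $t/\omega\to0$, and put $\xi=3\ln(\omega/t)$. Case (ii) shows that all phases occur at bounded $g$. Solving $\Gamma_{n-1,n,M}=1$ shows that the canted phase $n$ ends at

$$
2g_n^2=\xi+4\ln(2\xi)+\ln\frac{M^3}{P(n-1,n,M)}+o(1). \tag{31}
$$

For $S=3/2$, CA1 ends before CA2, and $g_2^2-g_3^2\to\frac12\ln\frac73$.

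## V. Conclusions

In each spin sector, the two-site Anderson-Hasegawa-Holstein model is a pair of ferromagnetically coupled Ising spins in transverse fields, with one spin coupled to the phonon. This fixes the direction of every phase boundary for all parameters. The occurrence of a canted phase depends on the curvature of the energy in $(S_0+\frac12)^2$. Equation (26) gives the balance of the three contributions to that curvature, for any core spin and for both slow and fast phonons.

The limits of strong Hund's coupling and strong electron-phonon coupling do not commute. For a deeply trapped electron, the usual condition $J_H\gg t$ does not justify setting $J_H=\infty$ in the magnetic phase diagram. One needs $J_H\gg g^4\omega$.

We have not evaluated the constant $C_0$. The criterion does not cover the window in which $g$ and $t/\omega$ are both of order one, nor the immediate neighbourhood of the trapping thresholds. The reduction of Sec. II and the monotonicity of Sec. IV A remain valid there.
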